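\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\standing}[1]{\begin{center}\fcolorbox{black}{black!10}{%
\begin{minipage}{0.8\textwidth}\textbf{Standing assumption.} \emph{#1}\end{minipage}}\end{center}}

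\title{Finiteness of $\Z$-modular data away from quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $I$ be a set with $r$ elements, one of which is called $0$. A complex matrix $S=(S_{i,j})_{i,j\in I}$ is a \emph{Fourier matrix} of rank $r$ if
\begin{enumerate}
\item $S$ is symmetric and unitary,
\item the row indexed by $0$ has no zero entry, and $S_{0,0}>0$,
\item all the Verlinde coefficients
\[
N_{i,j}^k=\sum_{l\in I}\frac{S_{i,l}S_{j,l}\overline{S_{k,l}}}{S_{0,l}}
\]
are rational integers.
\end{enumerate}
A \emph{$\Z$-modular datum} is a pair $(S,T)$, where $S$ is a Fourier matrix and $T$ is a diagonal matrix of finite order such that $(ST)^3$ is scalar. It is \emph{positive} if $S_{0,j}>0$ and $N_{i,j}^k\geq 0$ for all $i,j,k$. Its \emph{dimensions} are the numbers $d_j=S_{0,j}/S_{0,0}$, its \emph{global dimension} is $S_{0,0}^{-2}$, and its \emph{dimension field} is the field $K$ generated by the numbers $|S_{0,j}|^2$.

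The inequality $S_{0,0}>0$ is only a normalization, since the other axioms of a $\Z$-modular datum are unchanged when $S$ is multiplied by a number of modulus $1$. The modular data of Gannon \cite{gannon} are positive data in this sense, once $T$ is replaced by $T^{-1}$. Negative coefficients appear in the work of Malle on complex reflection groups \cite{malle}, and our definition covers the $\Z$-modular data of \cite{lacabanne} whose matrix $T$ has finite order.

It is an old question whether only finitely many matrices $S$ occur in each rank, see \cite{gannon} and \cite{cuntz}. When $K=\Q$ this follows from an argument of Landau \cite{landau}, as in \cite[Proposition 8.38]{eno}. For the data of modular categories it is the rank-finiteness theorem of Bruillard, Ng, Rowell and Wang \cite{bnrw}, which Jones, Morrison, Nikshych and Rowell extended to all braided fusion categories \cite{jmnr}.

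The proof in \cite{bnrw} needs the category twice. The congruence theorem of Ng and Schauenburg \cite{ng-schauenburg} bounds the order of $T$, and a Cauchy theorem then bounds the primes dividing the global dimension, so that the problem becomes a unit equation with a fixed set of primes. The first of these facts is false for abstract data (Example \ref{ex:ising}), and the second one is not part of the axioms.

We work here with the axioms alone, and we show that an infinite family can only come from real quadratic fields. For every rank $r$, we prove the following statements.
\begin{enumerate}
\item[(A)] The dimension fields of all the $\Z$-modular data of rank $r$ lie in a single cyclotomic field (Theorem \ref{thm:field}).
\item[(B)] Up to a factor taken in a finite set depending only on $r$, each number $|S_{0,j}|^2$ lies in a fixed compositum of real quadratic fields (Theorem \ref{thm:squares}).
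\item[(C)] Only finitely many matrices $S$ occur in $\Z$-modular data of rank $r$ for which no ratio $|d_i/d_j|^2$ has degree exactly $2$ over $\Q$. This applies to all the data whose dimension field has odd degree (Theorem \ref{thm:finite}). For positive data, it is enough that no $d_j^2$ has degree exactly $2$ (Theorem \ref{thm:positive}).
\item[(D)] Among the positive data of rank $r$ without proper non-trivial fusion subrings, all but finitely many matrices $S$ have a quadratic dimension field, and only finitely many have a Galois conjugate of the global dimension below a given bound (Corollary \ref{cor:simple}).
\end{enumerate}
This falls short of a complete answer: we do not decide whether there are infinitely many positive data of the same rank with a quadratic dimension field. That case is a natural one, since it contains the data of Haagerup--Izumi type \cite{evans-gannon}, whose ranks are however unbounded.

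Our substitute for the Cauchy theorem is the following observation. The fusion algebra contains elements whose eigenvalues are the units $\sigma(|S_{0,j}|^2)/|S_{0,j}|^2$, for $\sigma$ a Galois automorphism. If these units are large, then two distinct characters of the algebra must be congruent on these elements modulo a large ideal. Outside the quadratic case, this contradicts a bound of Corvaja and Zannier on greatest common divisors \cite{corvaja-zannier}. The latter rests on the subspace theorem, so the statements (B), (C) and (D) are not effective.

Section \ref{sec:fourier} constructs these units and congruences, and makes no use of $T$. The matrix $T$ enters in Section \ref{sec:field}, where we prove (A). The general finiteness results are obtained in Section \ref{sec:finite}, and we apply them to positive data in Section \ref{sec:positive}.

\section{Fourier matrices and their units}
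\label{sec:fourier}

\standing{Throughout this section, $S$ is a Fourier matrix of rank $r$. We write $x_j=|S_{0,j}|^2$, so that $\sum_{j\in I}x_j=1$ and $K=\Q(x_j\mid j\in I)$.}

\subsection{The fusion algebra}

Let $R$ be the free $\Z$-module with basis $(b_i)_{i\in I}$ and product $b_ib_j=\sum_kN_{i,j}^kb_k$. For $j\in I$, let $s_j$ be the linear form on $\C\otimes R$ given by
\[
s_j(b_i)=\frac{S_{i,j}}{S_{0,j}}.
\]
Since $S$ is symmetric, we have
\begin{equation}
\label{eq:S-from-s}
S_{i,j}=S_{0,0}\,s_0(b_j)\,s_j(b_i).
\end{equation}

\begin{lemma}
\label{lem:algebra}
The algebra $R$ is a commutative ring with unit $b_0$. Moreover:
\begin{enumerate}
\item the $s_j$ are pairwise distinct, and they are all the ring homomorphisms $R\to\C$;
\item the coefficient of $b_0$ in $a\in\C\otimes R$ is $\sum_jx_js_j(a)$;
\item for each $i$, there is $b_i^*\in R$ such that $s_j(b_i^*)=\overline{s_j(b_i)}$ for all $j$;
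\item $x_j^{-1}=s_j\left(\sum_ib_ib_i^*\right)$, and in particular $x_j^{-1}$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(s_j)_j\colon\C\otimes R\to\C^I$ is bijective because $S$ is invertible, and it sends $b_0$ to $(1,\dots,1)$. Unitarity gives $\sum_kN_{i,j}^kS_{k,l}=S_{i,l}S_{j,l}/S_{0,l}$, so this map is multiplicative. This proves the first assertion and (1).

The basis $(b_i)$ is orthonormal for the hermitian form $\langle a,b\rangle=\sum_jx_js_j(a)\overline{s_j(b)}$, which gives (2). Define $b_i^*\in\C\otimes R$ by the formula in (3). Its coefficient on $b_k$ is $\langle b_i^*,b_k\rangle=\overline{\langle b_ib_k,b_0\rangle}=N_{i,k}^0$, which is an integer. Finally (4) says that the column $j$ of $S$ has norm $1$.
\end{proof}

\begin{lemma}
\label{lem:bounded-below}
For each $\eta>0$, there are finitely many Fourier matrices of rank $r$ such that $x_j\geq\eta$ for all $j$.
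\end{lemma}

\begin{proof}
We have $|N_{i,j}^k|\leq\eta^{-1/2}\sum_l|S_{i,l}||S_{j,l}|\leq\eta^{-1/2}$. Hence there are finitely many possibilities for $R$, and then for the family $(s_j)_j$. This family determines $S_{0,0}=\sqrt{x_0}$ by Lemma \ref{lem:algebra}, and it determines $S$ by \eqref{eq:S-from-s}.
\end{proof}

\subsection{Galois action}

An automorphism $\sigma$ of the field $\C$ permutes the ring homomorphisms $R\to\C$. We define a permutation $j\mapsto\sigma(j)$ of $I$ by $\sigma\circ s_j=s_{\sigma(j)}$ on $R$. The next result is the Galois symmetry of de Boer--Goeree \cite{deboer-goeree} and Coste--Gannon \cite{coste-gannon}. We give the proof because the row $0$ of $S$ need not be real here.

\begin{proposition}
\label{prop:galois}
Let $L$ be the field generated by the entries of $S$ and let $\sigma\in\Aut(\C)$.
\begin{enumerate}
\item We have $\sigma(x_j)=x_{\sigma(j)}$ for all $j$. In particular $K$ is a totally real Galois extension of $\Q$.
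\item The field $L$ is stable under complex conjugation, $[L:\Q]\leq 2\cdot r!$, and $\sigma(\overline{a})=\overline{\sigma(a)}$ for all $a\in L$.
\item There are numbers $g_j$ of modulus $1$ such that $\sigma(S_{i,j})=g_jS_{i,\sigma(j)}$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from Lemma \ref{lem:algebra}(4). The field $F$ generated by the $s_j(b_i)$ is Galois over $\Q$, and its Galois group acts faithfully on $I$, so $[F:\Q]\leq r!$. By Lemma \ref{lem:algebra}(3) it is stable under complex conjugation, and
\[
\sigma\bigl(\overline{s_j(b_i)}\bigr)=s_{\sigma(j)}(b_i^*)=\overline{\sigma(s_j(b_i))}.
\]
By \eqref{eq:S-from-s} we have $L=F(\sqrt{x_0})$, and all the conjugates of $\sqrt{x_0}$ are real by (1). This proves (2). The formula in (3) holds with $g_j=\sigma(S_{0,j})/S_{0,\sigma(j)}$, and $|g_j|^2=\sigma(x_j)/x_{\sigma(j)}=1$ by (2) and (1).
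\end{proof}

In particular, for all $i,j\in I$,
\begin{equation}
\label{eq:galois-modulus}
\sigma\bigl(|S_{i,j}|^2\bigr)=|S_{i,\sigma(j)}|^2.
\end{equation}

\subsection{Units and congruences}

Let $\Gamma=\Gal(K/\Q)$, let $\OK$ be the ring of integers of $K$, and let $\Nm$ denote the norm of an element or of a non-zero ideal. When we need an element of $\Gamma$ to act on $I$, we choose an extension of it to $\C$. For $\sigma\in\Gamma$ and $j\in I$, we set
\[
u_\sigma(j)=\frac{\sigma(x_j)}{x_j}.
\]
For fusion rings, these numbers are units by a theorem of Ostrik on formal codegrees \cite{ostrik}. We need the more precise fact that they are the eigenvalues of one element of $R$.

\begin{lemma}
\label{lem:units}
For each $\sigma\in\Gamma$, there is $z_\sigma\in R$ such that $s_j(z_\sigma)=u_\sigma(j)$ for all $j$. The numbers $u_\sigma(j)$ are totally positive units of $\OK$.
\end{lemma}

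\begin{proof}
Take $z_\sigma=b_{\sigma(0)}b_{\sigma(0)}^*$. The symmetry of $S$ and \eqref{eq:galois-modulus} give
\begin{equation}
\label{eq:z}
s_j(z_\sigma)=|s_j(b_{\sigma(0)})|^2=\frac{|S_{j,\sigma(0)}|^2}{x_j}=\frac{\sigma(x_j)}{x_j}.
\end{equation}
So $u_\sigma(j)$ is an algebraic integer. It has norm $1$, and it is totally positive by Proposition \ref{prop:galois}(1).
\end{proof}

For $i,j\in I$, let $\fa_{i,j}$ be the ideal of $\OK$ generated by the differences $u_\sigma(i)-u_\sigma(j)$, for $\sigma\in\Gamma$. It is zero if and only if $x_i/x_j\in\Q$. For $J\subset I$, we put $x_J=\sum_{j\in J}x_j$.

\begin{proposition}
\label{prop:key}
Let $J$ be a non-empty subset of $I$ such that $x_i/x_j\notin\Q$ whenever $i\in J$ and $j\notin J$. Then, for every $\sigma\in\Gamma$,
\[
\left|\log\frac{\sigma(x_J)}{x_J}\right|\leq\sum_{i\in J}\sum_{j\notin J}\log\Nm(\fa_{i,j}).
\]
\end{proposition}

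\begin{proof}
If $J=I$, then $x_J=1$ and there is nothing to prove. Suppose that $J\neq I$. Let $A$ be the $\OK$-subalgebra of $\OK\otimes R$ generated by the $z_\sigma$. Each $s_i$ restricts to a homomorphism $A\to\OK$, whose kernel we call $\fp_i$. The identity
\[
u_\sigma(i)-u_\sigma(j)=\bigl(z_\sigma-u_\sigma(j)\bigr)-\bigl(z_\sigma-u_\sigma(i)\bigr)
\]
shows that $\fa_{i,j}\subset\fp_i+\fp_j$. Moreover
\[
\prod_{i\in J}\prod_{j\notin J}(\fp_i+\fp_j)\subset\bigcap_{i\in J}\fp_i+\bigcap_{j\notin J}\fp_j.
\]
Indeed, consider a term of the expanded product. Either $\fp_i$ occurs in it for every $i\in J$, or some $\fp_i$ with $i\in J$ is never chosen, and then $\fp_j$ occurs for every $j\notin J$.

Let $a$ be an element of the non-zero ideal $\fa=\prod_{i\in J,\,j\notin J}\fa_{i,j}$. We can thus write $a=p+q$ with $p,q\in A$, where $s_i(p)=0$ for $i\in J$ and $s_j(q)=0$ for $j\notin J$. Then $s_i(q)=a$ for $i\in J$, and by Lemma \ref{lem:algebra}(2) the coefficient of $b_0$ in $q$ is $ax_J$. This coefficient lies in $\OK$. Hence $x_J\fa\subset\OK$, and $\Nm(x_J)\geq\Nm(\fa)^{-1}$.

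Every conjugate $\sigma(x_J)=x_{\sigma(J)}$ lies in $(0,1]$, so each of them is at least $\Nm(x_J)$. Therefore all the conjugates of $x_J$ lie in the interval $[\Nm(\fa)^{-1},1]$, and the inequality follows.
\end{proof}

\begin{example}
\label{ex:rank-two}
Let $n\geq1$ be an integer and let $t$ be the positive root of $t^2=1+nt$. Then
\[
S=\frac{1}{\sqrt{1+t^2}}\begin{pmatrix}1&t\\t&-1\end{pmatrix}
\]
is a Fourier matrix, with $b_1^2=b_0+nb_1$. The non-trivial element $\sigma$ of $\Gamma$ exchanges $x_0$ and $x_1$, we have $u_\sigma(0)=t^2=u_\sigma(1)^{-1}$, and $\fa_{0,1}$ is generated by $t^4-1$. When $t$ runs over the odd powers of the golden ratio, we get infinitely many Fourier matrices with dimension field $\Q(\sqrt5)$.

For $T=\diag(1,\theta)$ with $\theta\neq0$, the matrix $(ST)^3$ is scalar if and only if $\theta+\theta^{-1}=-nt$. This equation always has solutions, but they are not roots of unity when $n\geq2$. The finiteness question therefore only makes sense if $T$ is required to have finite order.
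\end{example}

\section{The dimension field of a $\Z$-modular datum}
\label{sec:field}

\standing{From here to the end of the section, $(S,T)$ is a $\Z$-modular datum of rank $r$, with $T=\diag(t_j)_{j\in I}$ and $(ST)^3=\lambda\Id$.}

The relation between $S$ and $T$ can be written
\begin{equation}
\label{eq:sts}
STS=\lambda\,T^{-1}S^{-1}T^{-1},\qquad\text{where }S^{-1}=\overline{S}\text{ and }|\lambda|=1.
\end{equation}

\subsection{The field generated by $T$}

For a modular category, the ratios $S_{i,j}/S_{0,0}$ belong to the field generated by the twists \cite{ng-schauenburg}. A weaker statement holds for all data.

\begin{proposition}
\label{prop:in-QT}
The numbers $|S_{i,j}|^2$ belong to $\Q(t_k\mid k\in I)$. In particular the group $\Gamma$ is abelian.
\end{proposition}

\begin{proof}
Let $\sigma\in\Aut(\C)$ fix all the $t_k$. Let $G$ be the unitary monomial matrix which sends the basis vector $e_j$ to $g_je_{\sigma(j)}$, with $g_j$ as in Proposition \ref{prop:galois}. Then $\sigma(S)=SG$, and also $\sigma(S)=G^{\mathrm t}S$ because $\sigma(S)$ is symmetric. Applying $\sigma$ to $(ST)^3=\lambda\Id$ and using \eqref{eq:sts}, we find
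\[
\sigma(\lambda)\Id=(G^{\mathrm t}ST)(SGT)(G^{\mathrm t}ST)=\lambda\,G^{\mathrm t}T^{-1}S^{-1}\Delta ST,
\]
where $\Delta=T^{-1}GTG^{\mathrm t}$ is a unitary diagonal matrix. Since $(G^{\mathrm t})^{-1}=\overline G$, this reads
\[
\Delta S=\mu\,S\,(T\overline GT^{-1})
\]
for a scalar $\mu$, which has modulus $1$ because all these matrices are unitary. Comparing the moduli of the entries gives $|S_{i,j}|=|S_{i,\sigma(j)}|$. By \eqref{eq:galois-modulus}, the number $|S_{i,j}|^2$ is fixed by $\sigma$.
\end{proof}

\subsection{Reducing the order of $T$}

The order of $T$ is not bounded in terms of $r$, but we will see that $T$ can be replaced by a matrix of bounded order. We use a theorem of Mann \cite{mann}, extended to algebraic coefficients by Dvornicich and Zannier \cite{dvornicich-zannier}. A qualitative version is enough, and we include a proof.

\begin{lemma}
\label{lem:mann}
For all integers $\delta,m\geq1$, there is an integer $N_0\geq1$ with the following property. Let $\sum_ia_i\zeta_i=0$ be a relation with at most $m$ terms, where the $\zeta_i$ are roots of unity and the $a_i$ lie in a number field $L$ of degree at most $\delta$. If no non-empty proper subsum vanishes, then $(\zeta_i/\zeta_j)^{N_0}=1$ for all $i,j$.
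\end{lemma}

\begin{proof}
We may assume that $\zeta_1=1$. Let $\mu_n$ be the group generated by the $\zeta_i$; we have to bound its order $n$. The subgroup $H=\Gal(L(\mu_n)/L)$ of $(\Z/n\Z)^\times$ has index at most $\delta$, so it contains all the $\delta!$-th powers. For every $h\in H$ we have $\sum_ia_i\zeta_i^h=0$. Let $p$ be a prime and let $p^e$ be the largest power of $p$ dividing $n$.

Suppose that $e\geq2$. The classes $1+kn/p$ form a subgroup $U$ of order $p$. If $U\subset H$, averaging the relations over $U$ shows that the subsum over the $i$ with $\zeta_i^{n/p}=1$ vanishes. This subsum is non-empty and proper, so $U\not\subset H$. Now $U$ consists of $\delta!$-th powers if $p>\delta$, and also if $e\geq v_p(\delta!)+3$. Hence $e\leq v_p(\delta!)+2$ for all $p$, and $e\leq1$ for $p>\delta$.

It remains to bound the primes $p$ with $e=1$. Write $\zeta_i=\eta_i\xi_i$ with $\eta_i^{n/p}=1$ and $\xi_i^p=1$, and put $c_\xi=\sum_{\xi_i=\xi}a_i\eta_i$. The $\xi_i$ take at least two values, so $c_\xi\neq0$ for each value $\xi$ that they take. The elements of $H$ congruent to $1$ modulo $n/p$ form a subgroup $H'$ of $(\Z/p\Z)^\times$ of index at most $\delta$, and $\sum_\xi c_\xi\xi^h=0$ for $h\in H'$. Choose $\xi_0$ with $|c_{\xi_0}|$ maximal, multiply by $\xi_0^{-h}$ and sum over $H'$. A Gauss period $\sum_{h\in H'}\xi^h$ with $\xi\neq1$ has modulus at most $\sqrt p$, so we obtain
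\[
\frac{p-1}{\delta}\leq|H'|\leq(m-1)\sqrt p.
\]
This bounds $p$.
\end{proof}

\begin{theorem}
\label{thm:field}
For each $r$, there is an integer $N(r)\geq1$ such that, for every $\Z$-modular datum $(S,T)$ of rank $r$, there exists a $\Z$-modular datum $(S,T')$ with $T'^{\,N(r)}=\Id$. Consequently all the numbers $|S_{i,j}|^2$ lie in $\Q(e^{2\pi i/N(r)})$, and only finitely many dimension fields occur in rank $r$.
\end{theorem}

\begin{proof}
Let $T'=\diag(t_j')$ be invertible. The matrix $(ST')^3$ is scalar if and only if $T'ST'ST'$ is a multiple of $\overline S$, that is, if and only if
\begin{equation}
\label{eq:system}
S_{0,0}\sum_{k\in I}S_{i,k}S_{k,j}\,t'_it'_jt'_k-\overline{S_{i,j}}\sum_{k\in I}S_{0,k}^2\,t'_0t'_0t'_k=0\qquad\text{for all }i,j\in I.
\end{equation}
Each of these equations has $2r$ terms. Each term is a monomial of degree $3$ times an element of the field $L$, which has degree at most $2\cdot r!$. Let $N_0$ be given by Lemma \ref{lem:mann} for $\delta=2\cdot r!$ and $m=2r$.

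The equations \eqref{eq:system} hold for $T'=T$. Split each of the resulting sums into minimal vanishing subsums. If $P$ and $Q$ are the monomials of two terms of the same subsum, then $\zeta_{P,Q}=P(t)/Q(t)$ satisfies $\zeta_{P,Q}^{N_0}=1$. Consider the system formed by all the equations
\[
P(t')=\zeta_{P,Q}\,Q(t').
\]
It has a solution in roots of unity, namely $t$. For any solution $t'\in(\C^\times)^I$, all our subsums still vanish, so \eqref{eq:system} holds.

For a given $r$, there are finitely many systems of equations $P=\zeta Q$ with $P,Q$ monomials of degree $3$ and $\zeta^{N_0}=1$. For each one that has a solution in roots of unity, choose such a solution, and let $N(r)$ be a common multiple of the orders of all the chosen roots of unity. This proves the first assertion. The second one is Proposition \ref{prop:in-QT} applied to $(S,T')$.
\end{proof}

\begin{example}
\label{ex:ising}
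The following well-known family shows the limits of these results. Let
\[
S=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\\sqrt2&-\sqrt2&0\end{pmatrix}
\qquad\text{and}\qquad T=\diag(1,-1,\zeta),
\]
where $\zeta$ is any root of unity. Then $(ST)^3=\zeta\Id$, so $(S,T)$ is a positive datum. The order of $T$ is thus unbounded in rank $3$, and this is why we count matrices $S$ rather than pairs $(S,T)$. For $\zeta=1$ the matrix $T$ is rational while $S$ is not, so $|S_{i,j}|^2$ cannot be replaced by $S_{i,j}$ in Proposition \ref{prop:in-QT}.
\end{example}

\section{Finiteness theorems}
\label{sec:finite}

\standing{We fix the rank $r$. By Theorem \ref{thm:field} we may also fix the dimension field $K$ in all the proofs. Its Galois group $\Gamma$ is abelian. We denote by $\Gamma^2$ the subgroup of squares and by $K_2$ its fixed field, which is the compositum of the quadratic subfields of $K$.}

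As $\Gamma$ is abelian, the conjugates of the units of Lemma \ref{lem:units} are given by
\begin{equation}
\label{eq:conjugates}
\tau(u_\sigma(j))=u_\sigma(\tau(j))\qquad(\sigma,\tau\in\Gamma).
\end{equation}

\subsection{Greatest common divisors}

Let $h$ be the absolute logarithmic height. If $u$ is a unit all of whose conjugates $u'$ satisfy $\bigl|\log|u'|\bigr|\leq M$, then $h(u)\leq M$. The following theorem generalizes the bound for $\gcd(a^n-1,b^n-1)$ found by Bugeaud, Corvaja and Zannier \cite{bcz}.

\begin{theorem}[{Corvaja--Zannier \cite[Corollary 1 and Proposition 2]{corvaja-zannier}}]
\label{thm:cz}
Let $K$ be a number field and let $\varepsilon>0$. There is a constant $c\geq0$ such that, for all multiplicatively independent units $u,v$ of $\OK$,
\[
\log\Nm\bigl((u-1)\OK+(v-1)\OK\bigr)\leq\varepsilon\max(h(u),h(v))+c.
\]
\end{theorem}

To apply it to $\fa_{i,j}$, we need two independent units which are congruent to $1$ modulo this ideal.

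\begin{lemma}
\label{lem:independent}
Let $i,j\in I$, let $w=x_i/x_j$, and put $v_\sigma=\sigma(w)/w=u_\sigma(i)/u_\sigma(j)$ for $\sigma\in\Gamma$.
\begin{enumerate}
\item Every conjugate of every $v_\sigma$ is congruent to $1$ modulo $\fa_{i,j}$.
\item If $[\Q(w):\Q]\geq3$, then two of the $v_\sigma$ are multiplicatively independent.
\item If $\rho\in\Gamma^2$ and $v_\rho\neq1$, then two conjugates of $v_\rho$ are multiplicatively independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the group generated by the $v_\sigma$. It consists of positive real numbers, so it is torsion-free. It is stable under $\Gamma$ because
\begin{equation}
\label{eq:cocycle}
v_{\tau\sigma}=v_\tau\,\tau(v_\sigma).
\end{equation}
Since $u_\sigma(j)$ is a unit, the ideal $\fa_{i,j}$ is generated by the $v_\sigma-1$. Hence every element of $W$ is congruent to $1$ modulo $\fa_{i,j}$, which proves (1).

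If no two of the $v_\sigma$ are independent, then $W$ is trivial or infinite cyclic. A subgroup $\Gamma_0$ of index at most $2$ then acts trivially on $W$. By \eqref{eq:cocycle}, the map $\sigma\mapsto v_\sigma$ is a homomorphism from the finite group $\Gamma_0$ to $W$, so it is trivial. Thus $w$ is fixed by $\Gamma_0$ and has degree at most $2$. This proves (2).

In (3), suppose that no two conjugates of $v_\rho$ are independent. They generate an infinite cyclic group, on which $\Gamma$ acts through $\{\pm1\}$, so $\rho(v_\rho)=v_\rho$. Then \eqref{eq:cocycle} gives $v_{\rho^k}=v_\rho^k$ for all $k$. Hence $v_\rho$ has finite order, which is impossible.
\end{proof}

\subsection{The non-quadratic part of the dimensions}

Our first finiteness result needs no assumption on the datum.

\begin{theorem}
\label{thm:squares}
For each $r$, the numbers $\rho(x_j)/x_j$ with $\rho\in\Gamma^2$ and $j\in I$ take only finitely many values as $(S,T)$ runs over all the $\Z$-modular data of rank $r$. Consequently, there are a finite set $\Omega_r$ of algebraic numbers and a compositum $E_r$ of finitely many real quadratic fields such that
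\[
|S_{0,j}|^2\in\Omega_r\cdot E_r
\]
for every $\Z$-modular datum of rank $r$ and every $j\in I$.
\end{theorem}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:cz} for $K$ and $\varepsilon=1/(4r^2)$. Given a datum, put
\[
M=\max_{\rho\in\Gamma^2,\,l\in I}|\log u_\rho(l)|.
\]
Fix $l\in I$ and let $J=\{i\in I\mid x_i/x_l\in K_2\}$. Then $x_J/x_l\in K_2$, so $\rho(x_J)/x_J=u_\rho(l)$ for $\rho\in\Gamma^2$.

Let $i\in J$ and $j\notin J$. Since $x_i/x_j\notin K_2$, there is $\rho\in\Gamma^2$ such that $v=u_\rho(i)/u_\rho(j)$ is different from $1$. By \eqref{eq:conjugates}, the conjugates of $v$ have height at most $2M$. Lemma \ref{lem:independent} provides two of them, $v'$ and $v''$, which are independent and satisfy $v'-1,v''-1\in\fa_{i,j}$. Theorem \ref{thm:cz} gives
\[
\log\Nm(\fa_{i,j})\leq2\varepsilon M+c.
\]
We now apply Proposition \ref{prop:key} to $J$. As $l$ was arbitrary, we get
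\[
M\leq r^2(2\varepsilon M+c)=\frac M2+r^2c,
\]
that is, $M\leq2r^2c$. So the $u_\rho(j)$ with $\rho\in\Gamma^2$ are elements of $\OK$ whose conjugates are bounded independently of the datum, and there are finitely many such elements.

For the last assertion, write
\[
x_j=\Bigl(\sum_{\rho\in\Gamma^2}u_\rho(j)\Bigr)^{-1}\sum_{\rho\in\Gamma^2}\rho(x_j).
\]
The first factor takes finitely many values and the second one lies in $K_2$. We take for $E_r$ the compositum of the real quadratic subfields of $\Q(e^{2\pi i/N(r)})$.
\end{proof}

\subsection{Data without quadratic ratios}

We say that a set of positive real numbers is \emph{thin} if, for every $\eta>0$, only finitely many of its elements exceed $\eta$. For $B\geq1$, let $X_B$ be the set of totally positive $x\in K$ such that $x^{-1}\in\OK$ and $B^{-1}\leq\sigma(x)/x\leq B$ for all $\sigma\in\Gamma$. This set is thin: if $x\in X_B$ and $x>\eta$, then all the conjugates of the algebraic integer $x^{-1}$ lie in $(0,B/\eta]$.

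\begin{lemma}
\label{lem:landau}
For each $M\geq0$, there are finitely many Fourier matrices of rank $r$ with dimension field $K$ such that $|\log u_\sigma(j)|\leq M$ for all $\sigma\in\Gamma$ and $j\in I$.
\end{lemma}

\begin{proof}
This is Landau's argument \cite{landau}. For $a>0$ and $m\geq1$, the equation $y_1+\dots+y_m=a$ has finitely many solutions in a given thin set. Indeed the largest term is at least $a/m$, so it has finitely many possible values, and we conclude by induction on $m$.

The numbers $x_j$ lie in $X_B$ for $B=e^M$, and their sum is $1$. They therefore take finitely many values, and Lemma \ref{lem:bounded-below} applies.
\end{proof}

\begin{theorem}
\label{thm:finite}
For each $r$, only finitely many matrices $S$ occur in $\Z$-modular data of rank $r$ such that none of the numbers $|S_{0,i}/S_{0,j}|^2$ has degree $2$ over $\Q$. In particular, only finitely many matrices $S$ occur in $\Z$-modular data of rank $r$ whose dimension field has odd degree.
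\end{theorem}

\begin{proof}
Take $\varepsilon$ and $c$ as in the proof of Theorem \ref{thm:squares}, and this time put
\[
M=\max_{\sigma\in\Gamma,\,l\in I}|\log u_\sigma(l)|.
\]
By \eqref{eq:conjugates}, the units $u_\sigma(i)/u_\sigma(j)$ have height at most $2M$. Lemma \ref{lem:independent} and Theorem \ref{thm:cz} show that
\begin{equation}
\label{eq:gcd}
\log\Nm(\fa_{i,j})\leq2\varepsilon M+c\qquad\text{whenever }[\Q(x_i/x_j):\Q]\geq3.
\end{equation}
Fix $l\in I$ and let $J=\{i\in I\mid x_i/x_l\in\Q\}$, so that $\sigma(x_J)/x_J=u_\sigma(l)$ for all $\sigma\in\Gamma$. For $i\in J$ and $j\notin J$, the ratio $x_i/x_j$ is irrational, hence of degree at least $3$ by assumption. Proposition \ref{prop:key} and \eqref{eq:gcd} give
\begin{equation}
\label{eq:half}
|\log u_\sigma(l)|\leq\frac M2+r^2c\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
This holds for every $l$, so $M\leq2r^2c$, and Lemma \ref{lem:landau} ends the proof.
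\end{proof}

\begin{corollary}
For each $r$, only finitely many matrices $S$ occur in $\Z$-modular data $(S,T)$ of rank $r$ such that the order of $T$ divides $2p^k$ for some prime $p\equiv3\pmod4$ and some $k\geq1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:in-QT}, the field $K$ lies in the maximal real subfield of $\Q(e^{2\pi i/p^k})$, whose degree $p^{k-1}(p-1)/2$ is odd.
\end{proof}

\begin{remark}
In this section the matrix $T$ only served to fix the abelian field $K$. By Example \ref{ex:rank-two}, an argument of this kind cannot remove the assumption of Theorem \ref{thm:finite}.
\end{remark}

\section{An application to positive modular data}
\label{sec:positive}

\standing{All the data are now positive. The dimensions $d_i=s_0(b_i)$ are then positive real numbers, $d_i^2=x_i/x_0$, and the global dimension is $x_0^{-1}$.}

The matrix $(N_{i,j}^k)_{j,k}$ has non-negative entries, and $(d_k)_k$ is a positive eigenvector of it for the eigenvalue $d_i$. Its eigenvalues are the $s_j(b_i)$, so the Perron--Frobenius theorem gives
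\begin{equation}
\label{eq:pf}
|s_j(b_i)|\leq d_i\qquad\text{for all }i,j\in I.
\end{equation}
Since $\sum_jx_j|s_j(b_i)|^2=1$, it follows that $d_i\geq1$, that is, $x_i\geq x_0$.

\begin{theorem}
\label{thm:positive}
For each $r$, only finitely many matrices $S$ occur in positive data of rank $r$ such that none of the numbers $d_j^2$ has degree $2$ over $\Q$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:finite} and take $l=0$, so that $J=\{i\mid d_i^2\in\Q\}$. For $i\in J$ and $j\notin J$, the ratio $x_i/x_j$ has the same degree as $d_j^2$, which is at least $3$. Hence \eqref{eq:half} holds for $l=0$.

By \eqref{eq:z} and \eqref{eq:pf}, we have $u_\sigma(j)\leq u_\sigma(0)$ for all $\sigma$ and $j$. Moreover $u_\sigma(j)^{-1}=u_{\sigma^{-1}}(\sigma(j))\leq u_{\sigma^{-1}}(0)$. Therefore $M=\max_\sigma\log u_\sigma(0)$, and \eqref{eq:half} gives $M\leq2r^2c$. We conclude with Lemma \ref{lem:landau}.
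\end{proof}

When $K$ has a quadratic subfield, a second use of the matrix $T$ rules out the behaviour of Example \ref{ex:rank-two}, where a conjugate of the global dimension remains bounded.

\begin{theorem}
\label{thm:conjugate}
For each $r$ and each $\eta>0$, only finitely many matrices $S$ occur in positive data of rank $r$ such that $K$ has at most one quadratic subfield and some Galois conjugate of the global dimension is at most $\eta^{-1}$.
\end{theorem}

\begin{proof}
Suppose that there is an infinite sequence of such data with pairwise distinct matrices $S$. By Lemma \ref{lem:bounded-below} and the inequalities $x_j\geq x_0$, the number $x_0$ tends to $0$ along this sequence. By Theorem \ref{thm:field}, after changing the matrices $T$ and passing to a subsequence, we may assume that $K$ and $T$ are constant. We may also assume that there is a fixed $\sigma\in\Aut(\C)$ with $\sigma(x_0)\geq\eta$ for all the terms.

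By Theorem \ref{thm:squares}, there is a constant $B$ such that
\begin{equation}
\label{eq:B}
B^{-1}\leq\rho(x_j)/x_j\leq B\qquad\text{for all }\rho\in\Gamma^2\text{ and }j\in I.
\end{equation}
In particular $\sigma^2(x_0)$ tends to $0$, and the restriction of $\sigma$ to $K$ is not in $\Gamma^2$. The assumption on $K$ then gives $\Gamma=\Gamma^2\cup\sigma\Gamma^2$.

Put $w_j=S_{0,j}S_{j,\sigma(0)}$. By Proposition \ref{prop:galois} we have $\sigma(S_{j,0})=g_0S_{j,\sigma(0)}$, and both $\sigma(S_{j,0})$ and $g_0=\sigma(S_{0,0})/S_{0,\sigma(0)}$ are real. So $w_j$ is real and
\[
w_j^2=x_j\,\sigma(x_j).
\]
For every $\tau\in\Gamma$, one of the elements $\tau$ and $\tau\sigma$ lies in $\Gamma^2$ and the other one in $\sigma\Gamma^2$. Thus \eqref{eq:B} shows that $w_j^2$ belongs to the thin set $X_{B^2}$. Passing to a subsequence again, we may assume that each $w_j$ is either constant or tends to $0$. In the second case $\sigma(w_j)$ also tends to $0$, because $\sigma(w_j)^2\leq B^2w_j^2$.

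Consider now
\[
\alpha=\sum_{j\in I}t_jw_j=(STS)_{0,\sigma(0)},
\]
and let $\alpha_0$ be the sum of the terms for which $w_j$ is constant. Then $\alpha$ tends to $\alpha_0$ and $\sigma(\alpha)$ tends to $\sigma(\alpha_0)$. By \eqref{eq:sts},
\[
|\alpha|^2=|S_{0,\sigma(0)}|^2=\sigma(x_0)\geq\eta,
\]
so $\alpha_0\neq0$. On the other hand, $\sigma$ commutes with complex conjugation on the entries of $S$ and of $T$, so $|\sigma(\alpha)|^2=\sigma^2(x_0)$ tends to $0$. Hence $\sigma(\alpha_0)=0$, which is a contradiction.
\end{proof}

We call a positive datum \emph{simple} if $\{0\}$ and $I$ are the only subsets $J\subset I$ containing $0$ such that the $b_j$, $j\in J$, span a subring of $R$. The next lemma is a variant of a result of Gannon and Schopieray \cite{gannon-schopieray}.

\begin{lemma}
\label{lem:subring}
For each subfield $F$ of $K$, the elements $b_j$ with $d_j^2\in F$ span a subring of $R$.
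\end{lemma}

\begin{proof}
Suppose that $d_i^2,d_j^2\in F$, and let $\sigma\in\Aut(\C)$ fix $F$. For every $k$, the number $\sigma(d_k)=s_{\sigma(0)}(b_k)$ is real, and $|\sigma(d_k)|\leq d_k$ by \eqref{eq:pf}. Then
\[
d_id_j=|\sigma(d_id_j)|\leq\sum_kN_{i,j}^k|\sigma(d_k)|\leq\sum_kN_{i,j}^kd_k=d_id_j.
\]
So $\sigma(d_k)=\pm d_k$ whenever $N_{i,j}^k\neq0$, and therefore $d_k^2\in F$ for all these $k$.
\end{proof}

\begin{corollary}
\label{cor:simple}
Consider the matrices $S$ which occur in simple positive data of rank $r$.
\begin{enumerate}
\item All but finitely many of them have a real quadratic dimension field, taken in a finite list depending only on $r$.
\item For each real number $D$, only finitely many of them have a Galois conjugate of the global dimension which is at most $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:positive}, apart from finitely many matrices $S$, some $d_j^2$ generates a quadratic field $F$. Lemma \ref{lem:subring} and simplicity give $d_i^2\in F$ for all $i$. Then $x_0^{-1}=\sum_id_i^2$ lies in $F$, and so $K=F$. The list of fields is finite by Theorem \ref{thm:field}, which proves (1). Assertion (2) follows from (1) and Theorem \ref{thm:conjugate}.
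\end{proof}

For simple positive data, the finiteness question is thus reduced to one case, which we leave open: that of a sequence of data with a fixed real quadratic dimension field, along which both conjugates of the global dimension tend to infinity.

\end{document}
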